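# The regular dodecahedron is the extremal Voronoi cell at every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hales proved that every Voronoi cell P of a packing of unit balls in ℝ³ has at least the surface area of the regular dodecahedron D of inradius 1. We prove that, for every r, the part of ∂P outside the concentric ball rB is at least as large as the corresponding part of ∂D, both absolutely and as a proportion of the whole surface. We also prove that vol(P∩rB)/vol(D∩rB) is a nondecreasing function of r. This settles the truncated dodecahedral problem of Bezdek and Lángi.

## 1. Introduction

A *packing* is a set Λ ⊂ ℝ³ whose points have mutual distances at least 2. We assume 0 ∈ Λ and consider the Voronoi cell

$$P=\{x:\ |x|\le |x-v|\ \text{ for all } v\in\Lambda\}.$$

Let B be the closed unit ball centred at 0. Let D be a regular dodecahedron circumscribed about B; it is itself a Voronoi cell. Its midradius m = 1.17557… and circumradius R = 1.25840… are given by

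$$m^2=(5-\sqrt5)/2,\qquad R^2=15-6\sqrt5 .$$

### Known results

Hales and McLaughlin [8] proved L. Fejes Tóth's dodecahedral conjecture, vol P ≥ vol D. Hales [5, 6] then proved the following strengthening, conjectured by K. Bezdek [1].

**Theorem H** (strong dodecahedral theorem). *Every bounded Voronoi cell satisfies area ∂P ≥ area ∂D, with equality only if P is congruent to D.*

His proof rests on the next theorem, which is proved in [6] and formally verified in [7]. Put

$$L(h)=\max\{0,\ (1.26-h)/0.26\}.$$

**Theorem L** (local annulus inequality). *Every packing Λ containing 0 satisfies* $\sum_{v\in\Lambda\setminus\{0\}}L(|v|/2)\le 12$.

The *truncated dodecahedral problem* ([2, Problem 4], restated in [3]) asks whether

$$\operatorname{vol}(P\cap rB)\ge \operatorname{vol}(D\cap rB)\tag{1}$$

for 1 < r ≤ R. Bezdek and Lángi [3] proved (1) for r ≤ m, the range in which the twelve caps cut from rB by the facets of D do not overlap. They left m < r ≤ R open. Hales's proof of Theorem H gives (1) for r ≥ √2. The proof in [8] truncates P at radius R, but only outside certain tetrahedra.

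### New results

**Theorem 1.** *For every bounded Voronoi cell P and every r ≥ 0,*

$$\operatorname{area}(\partial P\setminus rB)\ \ge\ \frac{\operatorname{area}\partial P}{\operatorname{area}\partial D}\,\operatorname{area}(\partial D\setminus rB)\ \ge\ \operatorname{area}(\partial D\setminus rB).$$

*If the two ends are equal for some r < R, then P is congruent to D.*

Theorem H is the case r ≤ 1.

**Theorem 2.** *For every Voronoi cell P, the function*

$$r\mapsto \frac{\operatorname{vol}(P\cap rB)}{\operatorname{vol}(D\cap rB)}$$

*is nondecreasing on (0, ∞).*

**Corollary 3.** *For every packing and every r > 0 the following hold.*

(a) *Inequality (1) is true. For r ≥ m, equality holds only if P is congruent to D. In particular, vol(P∩RB) ≥ vol D.*

(b) *area(P∩∂(rB)) ≥ area(D∩∂(rB)).*

(c) *If P is bounded, then vol(P∩rB)/vol P ≤ vol(D∩rB)/vol D.*

(d) *The set Λ + rB has upper density at most vol(D∩rB)/vol D.*

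Part (a) solves the truncated dodecahedral problem. Part (d) is a dodecahedral bound for the density of soft ball packings, for which Rogers-type bounds were given in [2].

Integrating in r shows that, among bounded Voronoi cells, D minimizes each of the following:

- $\int_P f(|x|)\,dx$, for every measurable f ≥ 0;
- $\int_{\partial P} f(|x|)\,dA$, for every nondecreasing f ≥ 0;
- the averages of f(|x|) over P and over ∂P, for every nondecreasing f.

Theorem 2 uses Theorem L, and Theorem 1 uses Theorems L and H. No new computer calculation is needed.

The scheme of summing local inequalities with multipliers for the solid angle and for L is due to Hales [5]. Facet-by-facet estimates go back to Fejes Tóth [4] and Muder [9]. Our treatment of the range r ≤ m follows the idea of [3]. The main new step is a sharp comparison of a rescaled Voronoi facet with the regular pentagon (Lemmas 4–6).

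## 2. The shape of a facet

Consider a convex polygon {x ∈ ℝ² : x·e_j ≤ d_j for all j}, with one inequality for each side, where |e_j| = 1 and d_j > 0. Call it **admissible** if

$$e_i\cdot e_j\le d_id_j\qquad(i\ne j).$$

Dilation by a factor at least 1 preserves admissibility.

A facet F of P lies in the bisecting plane of 0 and some v ∈ Λ. Its *height* is h = |v|/2 ≥ 1. We regard F as a planar polygon with origin at v/2.

**Lemma 4.** *If F is a facet of height h < √2 of a bounded Voronoi cell, then* $F/\sqrt{2-h^2}$ *is admissible.*

*Proof.* Put q = 2 − h², so that 0 < q ≤ h². Choose coordinates in ℝ²×ℝ in which the two centres defining F are (0, ±h). Write any other centre as (se, z), with s ≥ 0 and |e| = 1. This centre imposes on F the constraint

$$s\,x\cdot e\le p,\qquad p:=(s^2+z^2-h^2)/2 .$$

The packing condition s² + (|z| − h)² ≥ 4 gives p ≥ q + h|z| > 0. So the constraint is void if s = 0. Otherwise it reads x·e ≤ d, with d = p/s > 0.

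Two such centres are at distance at least 2, and therefore

$$s_1s_2\,e_1\cdot e_2\le p_1+p_2-q-z_1z_2\le p_1+p_2-q+\frac{(p_1-q)(p_2-q)}{q}=\frac{p_1p_2}{q}.$$

The second step uses |z_j| ≤ (p_j − q)/h and h² ≥ q. Hence e₁·e₂ ≤ d₁d₂/q. ∎

## 3. Comparison with the regular pentagon

Let Π be a facet of D. Its inradius d₀, circumradius t₀ and half side length ℓ satisfy

$$d_0^2=m^2-1=0.38196\ldots,\quad t_0^2=R^2-1=0.58359\ldots,\quad \ell^2=R^2-m^2=0.20162\ldots,$$

and d₀ = t₀cos(π/5).

For a convex polygon F with 0 in its interior, let a_F(t) be the area of F∩{|x| ≤ t}. Let φ_F(t) be the angular measure of F∩{|x| = t}. Then φ_F is continuous and a_F′(t) = tφ_F(t). Put

$$y(t)=\sqrt{\max\{0,\ t^2-d_0^2\}}.$$

**Lemma 5.** *If F is admissible, then Q = (a_F − a_Π)/y is nondecreasing on (d₀, t₀].*

*Proof.* Since y′ = t/y, the inequality Q′(t) ≥ 0 is equivalent to

$$a_F(t)-y^2\varphi_F(t)\le a_\Pi(t)-y^2\varphi_\Pi(t).\tag{2}$$

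Fix t, and write d₀ = t cos β and y = t sin β, with 0 < β ≤ π/5. If ϱ(θ) is the radial function of F, then

$$a_F(t)-y^2\varphi_F(t)=\pi t^2\cos2\beta+I(F),\qquad I(F)=\frac12\int_{\{\varrho<t\}}(\varrho^2-t^2\cos2\beta)\,d\theta .$$

Define

$$g(\gamma)=\sin\gamma\cos\gamma-\gamma\cos 2\beta=\int_0^\gamma(\cos2u-\cos2\beta)\,du .$$

On [0, π/2] this function is concave, with its maximum at β. Direct integration gives I(Π) = 5t²g(β). We must show that I(F) ≤ 5t²g(β).

Number the sides of F with d_j < t as j = 1, …, n, and write d_j = t cos β_j. For such a side j and any other side i,

$$(d_je_j)\cdot e_i\le d_j^2d_i<d_i,$$

because d_j < t₀ < 1. So the point d_je_j lies on side j. It splits the part of that side inside the disc of radius t into two segments. Each segment subtends an angle α ∈ [0, β_j] and contributes

$$\frac{t^2}{2}\left(\cos^2\beta_j\tan\alpha-\alpha\cos2\beta\right)$$

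to I(F). This expression is convex in α, so it is at most (t²/2) max{0, g(β_j)}. With γ_j = min{β_j, β}, we obtain

$$I(F)\le t^2\sum_{j=1}^n g(\gamma_j).\tag{3}$$

If n ≤ 5, this proves (2).

Suppose that n ≥ 6. Let τ(γ) = arccos(t²cos²γ), an increasing function on [0, π/2]. Since arccos is decreasing and concave on [0, 1], the angle between e_i and e_j, for distinct i, j ≤ n, is at least

$$\arccos(d_id_j)\ge\arccos\frac{d_i^2+d_j^2}{2}\ge\frac{\tau(\beta_i)+\tau(\beta_j)}2 .$$

Summing over cyclically consecutive pairs gives Σ τ(γ_j) ≤ 2π. Also t² < 0.584 < cos(2π/7), so τ > 2π/7. Hence n = 6.

The function τ is convex on [0, β]. Indeed, with u = cos τ ≤ t² < 0.584,

$$\frac{\tau''\sin\tau}{t^2}=2\cos2\gamma-\frac{u\,t^2\sin^22\gamma}{1-u^2}\ \ge\ 2\cos\frac{2\pi}5-\frac{0.584^2}{1-0.584^2}>0 .$$

Let $\bar\gamma$ be the mean of γ₁, …, γ₆. Jensen's inequality gives $\tau(\bar\gamma)\le\pi/3$, that is, $t^2\cos^2\bar\gamma\ge1/2$. Thus $x=\sin\bar\gamma/\sin\beta$ satisfies

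$$x^2\le\frac{t^2-1/2}{t^2-d_0^2}\le\frac{t_0^2-1/2}{t_0^2-d_0^2}=\frac{15-3\sqrt5}{20}<0.644^2 .$$

Substituting sin u = v sin β in the definition of g gives

$$g(\gamma)=2\sin^3\beta\int_0^{\sin\gamma/\sin\beta}(1-v^2)\,(1-v^2\sin^2\beta)^{-1/2}\,dv .$$

The last factor is increasing in v. Dropping it can therefore only increase the share of [0, x] in the integral over [0, 1]. Hence

$$\frac{g(\bar\gamma)}{g(\beta)}\le\frac{3x-x^3}{2}<0.8325<\frac56 .$$

By concavity, $\sum g(\gamma_j)\le 6g(\bar\gamma)<5g(\beta)$. With (3), this proves (2). ∎

**Lemma 6.** *Let d₀ < t ≤ t₀. Let ψ: [0, ∞) → ℝ be bounded and measurable, nondecreasing and C¹ on [0, t], and nonnegative on (t, ∞). Suppose that*

$$\int_0^\ell\psi\Big(\sqrt{d_0^2+v^2}\Big)\,dv=0.\tag{4}$$

*Then* $\int_F\psi(|x|)\,dx\ge\int_\Pi\psi(|x|)\,dx$ *for every admissible F.*

*Proof.* Let Δ = a_F − a_Π, and put G(s) = Δ(s) − Q(t)y(s) for 0 ≤ s ≤ t₀. This function is absolutely continuous, and G(0) = G(t) = 0.

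On [0, d₀] we have G = Δ ≤ 0, because Π contains the disc of radius d₀. On (d₀, t₀] we have G(s) = y(s)(Q(s) − Q(t)). By Lemma 5, G ≤ 0 on [0, t] and G is nondecreasing on [t, t₀].

Beyond t₀ we have Δ′ ≥ 0. Condition (4) says that $\int_0^{t_0}\psi y'\,ds=0$. The difference of the two integrals in the lemma is therefore

$$\int_0^\infty\psi\Delta'\ \ge\ \int_0^{t_0}\psi G'\ \ge\ \int_0^t\psi G'\ =\ -\int_0^t\psi' G\ \ge\ 0.\qquad∎$$

## 4. From facets to cells

In this section P is bounded and 1 < r < R. Let ρ denote distance from 0 ∈ ℝ³, and let ω denote solid angle seen from 0. On a plane at height h we have dω = hρ⁻³dA.

For a facet F put F⁻ = F∩rB and F⁺ = F∖rB. Summing over the facets of P, with h the height of F, define

$$\sigma_P=\sum\omega(F^+),\qquad A_P=\sum\operatorname{area}F^-,\qquad H_P=\sum h\operatorname{area}F^-,\qquad S_P=\operatorname{area}\partial P.$$

The first three quantities depend on r. Note that H_P ≥ A_P and H_D = A_D. Also

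$$\sum\omega(F)=4\pi,\qquad \sum L(h)\le12,\tag{5}$$

where the inequality follows from Theorem L.

For a facet of height h < r, put

$$k=\frac{r^2-h^2}{r^2-1},\qquad \kappa=\frac{r-h}{r-1},\qquad \hat F=F/\sqrt k .$$

We have k ≤ 2 − h², since this is equivalent to (h² − 1)(2 − r²) ≥ 0. By Lemma 4, $\hat F$ is admissible.

Place $\hat F$ in the plane of Π, with its origin at the centre of Π. The distances ρ and $\hat\rho$ from 0 of corresponding points of F and $\hat F$ satisfy

$$\rho^2-r^2=k(\hat\rho^2-r^2).\tag{6}$$

In particular, F⁻ corresponds to $\hat F^-=\hat F\cap rB$, and F⁺ corresponds to $\hat F^+=\hat F\setminus rB$.

**Lemma 7.** *Let F be a facet of height h < r.*

(a) $\omega(F^-)\le\kappa\,\omega(\hat F^-)$ *and* $\omega(F^+)\ge\kappa\,\omega(\hat F^+)$.

(b) *If r² ≥ 1.52 and 0 ≤ b ≤ 1/3, then*

$$\operatorname{area}F^+-b\,\omega(F^+)\ge\kappa\int_{\hat F^+\cap RB}(1-b\hat\rho^{-3})\,dA .$$

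*Proof.* (a) In the plane of F, consider a sector about the origin with squared radius ξ(r² − h²). Its solid angle per unit of opening angle is

$$U(\xi)=1-(1+c\xi)^{-1/2},\qquad c=r^2/h^2-1.$$

The corresponding sector for $\hat F$ gives the analogous function $\hat U$, with $\hat c=r^2-1\ge c$. The ratio

$$\frac{U'}{\hat U'}=\frac c{\hat c}\left(\frac{1+\hat c\xi}{1+c\xi}\right)^{3/2}$$

is nondecreasing, and both functions vanish at 0. Hence $U/\hat U$ is nondecreasing. Its value at ξ = 1 is κ. Therefore

$$U(\xi)\le\kappa\hat U(\xi)\quad(\xi\le1),\qquad U(\xi)-U(1)\ge\kappa\big(\hat U(\xi)-\hat U(1)\big)\quad(\xi\ge1).$$

Integrating over the polar angle proves (a).

(b) On F⁺ we have 1 − bhρ⁻³ ≥ 1 − 1/(3r²) > 0.78. So we may discard the points with $\hat\rho>R$. At the remaining points, (6) gives $r<\rho\le\hat\rho\le R$ and

$$\hat\rho^2-\rho^2\le(h^2-1)\frac{R^2-r^2}{r^2-1}\le0.28\,(h-1).$$

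It follows that

$$h\rho^{-3}-\hat\rho^{-3}\le\frac{h-1}{r^3}+\frac{3(\hat\rho^2-\rho^2)}{2r^5}\le0.7\,(h-1).$$

Since k/κ = 1 + (h − 1)/(r + 1), we obtain

$$k(1-bh\rho^{-3})-\kappa(1-b\hat\rho^{-3})\ge\kappa(h-1)\left(\frac{0.78}{2.26}-\frac{0.7}{3}\right)\ge0 .$$

The area element of F is k times that of $\hat F$, so (b) follows by integration. ∎

**Proposition 8.** *Let 1 < r < R.*

(a) $\sigma_P/\sigma_D\ge H_P/H_D$.

(b) *If r² ≥ 1.52, then* $(S_P-A_P)/(S_D-A_D)\ge H_P/H_D$.

*Proof.* Let μ denote solid angle in case (a) and area in case (b). Put

$$\lambda=\mu(\Pi^+)/\operatorname{area}\Pi^- .$$

In both cases we must prove

$$\sum\mu(F^+)\ge\lambda H_P.\tag{7}$$

**Step 1: the range r ≤ m.** Only case (a) occurs, and Π⁻ is a full disc. For a facet of height h < r,

$$\omega(F^-)+\lambda h\operatorname{area}F^-\le f(h):=2\pi(1-h/r)+\lambda\pi h(r^2-h^2).$$

The function f is concave, f(1) = ω(Π) = π/3, and f′(1) < −2π/r < −π/0.78. Hence f(h) ≤ (π/3)L(h). Summing and using (5) gives 4π − σ_P + λH_P ≤ 4π, which is (7).

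**Step 2: the multipliers for m < r < R.** Put

$$\varepsilon=R-r,\qquad y=\sqrt{r^2-m^2},\qquad z=y/\ell\in(0,1).$$

Define N, b₀ and b by

$$\text{case (a):}\quad N=1,\quad b_0=1-Rz/r;\qquad\quad \text{case (b):}\quad N=R^3,\quad b_0=m^2R(1-z);$$

$$b=b_0-\lambda m^2Rz .$$

We claim that

$$\lambda\le23N\varepsilon^2,\qquad b\ge4N\varepsilon.\tag{8}$$

For m ≤ s ≤ R, the circle {ρ = s} in the plane of Π meets Π in angular measure

$$2\pi-10\arctan\big(\sqrt{s^2-m^2}/d_0\big).$$

This is a convex function of s, equal to 2π at m and to 0 at R. Consequently

$$\omega(\Pi^+)\le\int_r^R\frac{2\pi(R-s)}{R-m}\,\frac{ds}{s^2}\le\frac{\pi\varepsilon^2}{m^2(R-m)} .$$

Moreover, area Π⁺ ≤ R³ω(Π⁺) and area Π⁻ ≥ πd₀². Since 1/(m²d₀²(R − m)) = 22.86…, the first bound in (8) follows.

Both y/r and y are concave functions of r. Their tangent lines at r = R give, in cases (a) and (b) respectively,

$$b_0\ge N\frac{m^2}{R\ell^2}\,\varepsilon\ge5.44N\varepsilon .$$

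Next, ε = ℓ²(1 − z²)/(R + r) ≤ 0.083(1 − z²). Also z(1 − z²) ≤ 0.385 and m²R < 1.74. Hence

$$\lambda m^2Rz\le 23\cdot0.083\cdot0.385\cdot1.74\,N\varepsilon<1.28N\varepsilon .$$

This proves the second bound in (8).

In particular, 0 < b < 1 in case (a). In case (b) we have z > 0.82, so 0 < b < 1.74·0.18 < 1/3.

**Step 3: the inequality for one facet.** We show that every facet satisfies

$$J(F):=\mu(F^+)-\lambda h\operatorname{area}F^--b\,\omega(F)\ \ge\ -\frac{\pi b}{3}L(h).\tag{9}$$

If h ≥ r, then J(F) = μ(F) − bω(F) ≥ 0, because μ(F) ≥ ω(F) and b < 1. So assume h < r.

On the plane of Π, where $\hat\rho=\sqrt{1+|x|^2}$, define

$$\psi(|x|)=\begin{cases}-\lambda-b\hat\rho^{-3},&\hat\rho\le r,\\ (1-b)\hat\rho^{-3},& r<\hat\rho\le R,\ \text{in case (a)},\\ 1-b\hat\rho^{-3},& r<\hat\rho\le R,\ \text{in case (b)},\\ 0,&\hat\rho>R.\end{cases}$$

An antiderivative of $(m^2+v^2)^{-3/2}$ is $v/\big(m^2\sqrt{m^2+v^2}\big)$. Using it, we find in both cases that the integral in (4) equals

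$$\frac{(b_0-b)\ell}{m^2R}-\lambda y=0 .$$

Thus Lemma 6 applies with $t=\sqrt{r^2-1}$. By the definition of λ, it gives

$$\int_{\hat F}\psi\ \ge\ \int_\Pi\psi\ =\ -b\,\omega(\Pi)\ =\ -\frac{\pi b}3 .$$

Lemma 7 and the identity $\operatorname{area}F^-=k\operatorname{area}\hat F^-$ now yield

$$J(F)\ge\kappa\int_{\hat F}\psi-E\ge-\frac{\pi b}3\kappa-E,\qquad E:=\lambda(hk-\kappa)\operatorname{area}\hat F^- .\tag{10}$$

To bound E, observe that

$$hk-\kappa=\frac{\kappa(h-1)(r+h+1)}{r+1},\qquad \kappa(r+h+1)\le r+2,\qquad \operatorname{area}\hat F^-\le\pi(r^2-1).$$

By (8) and r < 1.26,

$$E\le\pi\lambda(h-1)(r-1)(r+2)\le 19.5\,\pi N\varepsilon^2(h-1).$$

On the other hand,

$$\frac{\pi b}3\big(L(h)-\kappa\big)=\frac{\pi b}{3}\cdot\frac{(h-1)(1.26-r)}{0.26\,(r-1)}\ge\frac{4\pi N\varepsilon^2(h-1)}{3\cdot0.26^2}\ge19.7\,\pi N\varepsilon^2(h-1).$$

So E ≤ (πb/3)(L(h) − κ), and (10) implies (9).

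Finally, sum (9) over all facets. By (5),

$$\sum\mu(F^+)-\lambda H_P-4\pi b\ge-4\pi b,$$

which is (7). ∎

## 5. Proofs of the main results

### Proof of Theorem 2

Write V_P(r) = vol(P∩rB). The ratio V_P/V_D equals 1 on (0, 1]. It is nondecreasing on [R, ∞), where V_D is constant.

On [1, R] we may assume that P is bounded. Indeed, deleting the centres of norm greater than 2R, and adding the six points at distance 10 along the coordinate axes, does not change P∩RB.

Decomposing P∩rB into cones with apex 0 gives

$$V_P=\tfrac13\,(H_P+r^3\sigma_P).$$

Also V_P′ = r²σ_P, and the same formulas hold for D. By Proposition 8(a),

$$V_P'V_D-V_PV_D'=\tfrac13r^2(\sigma_PH_D-\sigma_DH_P)\ge0\qquad(1<r<R).\qquad∎$$

### Proof of Theorem 1

The second inequality is Theorem H. Once the first is proved, the equality statement also follows from Theorem H. The first inequality is trivial for r ≤ 1 and for r ≥ R. For 1 < r < R it is equivalent to

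$$A_P/S_P\le A_D/S_D.\tag{11}$$

If r² ≥ 1.52, then (11) follows from Proposition 8(b), since H_P ≥ A_P and H_D = A_D.

Now let r² < 1.52. Every facet of height h < r then satisfies k ≤ L(h), because

$$1-k=\frac{h^2-1}{r^2-1}\ge\frac{2(h-1)}{0.52}=1-L(h).$$

If r ≤ m, this gives A_P ≤ π(r² − 1) Σ L(h) ≤ 12π(r² − 1) = A_D. Since S_P ≥ S_D, inequality (11) follows.

If r > m, let $t=\sqrt{r^2-1}$ and z = y(t)/ℓ. Apply Lemma 6 with ψ = z − 1 on [0, t] and ψ = z on (t, ∞). Condition (4) holds because zℓ = y(t). For each facet of height h < r we obtain

$$\operatorname{area}\hat F^--z\operatorname{area}\hat F\le C:=\operatorname{area}\Pi^--z\operatorname{area}\Pi .$$

The set Π⁻ contains the five triangles spanned by the centre of Π and the segments of ∂Π∩rB. These triangles have total area z·area Π. Hence C ≥ 0, or equivalently z ≤ A_D/S_D.

Multiplying by k, and using k ≤ L(h), gives

$$\operatorname{area}F^--z\operatorname{area}F\le C\,L(h).$$

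This also holds trivially when h ≥ r. Summing over the facets gives A_P − zS_P ≤ 12C = A_D − zS_D. Since S_P ≥ S_D,

$$A_P\le A_D+z(S_P-S_D)\le A_D+\frac{A_D}{S_D}(S_P-S_D)=\frac{A_DS_P}{S_D}.\qquad∎$$

### Proof of Corollary 3

(a) Inequality (1) holds because V_P/V_D is nondecreasing and starts at 1.

Suppose that equality holds for some r ≥ m. Then V_P = V_D on [0, m], so σ_P = σ_D on (1, m]. For s slightly greater than 1 we have σ_P(s) = 4π − 2πn(1 − 1/s), where n is the number of centres of norm 2. Hence n = 12. By Theorem L, all other nonzero centres have norm at least 2.52 > 2R.

The equality σ_P(m) = σ_D(m) now says that the twelve caps of angular radius arccos(1/m) about the contact points do not overlap. The angle 2 arccos(1/m) is the angular edge length of the regular icosahedron. By Fejes Tóth's solution of the Tammes problem for twelve points [4], twelve points on the sphere with at least this separation are the vertices of a regular icosahedron. Thus P is congruent to D.

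(b) The two areas are V_P′(r) and V_D′(r). Theorem 2 and part (a) give V_P′ ≥ (V_P/V_D)V_D′ ≥ V_D′.

(c) Apply Theorem 2 to r and to a larger radius whose ball contains both P and D.

(d) We may assume r < R. Put δ = V_D(r)/vol D, and let P_v be the Voronoi cell of v ∈ Λ. By Theorem 2,

$$\operatorname{vol}\big(P_v\cap(v+rB)\big)\le\delta\,\operatorname{vol}\big(P_v\cap(v+RB)\big).$$

The sets on the left cover Λ + rB, and those on the right have disjoint interiors. Summing over |v| ≤ T + r gives

$$\operatorname{vol}\big((\Lambda+rB)\cap TB\big)\le\delta\,\operatorname{vol}\big((T+2R)B\big).$$

Divide by vol(TB) and let T → ∞. ∎

**Remark.** The most direct surface analogue of (1), namely area ∂(P∩rB) ≥ area ∂(D∩rB), is false for 2/√3 < r ≤ m. To see this, write

$$\operatorname{area}\partial(P\cap rB)=4\pi r^2+\sum_F\int_{F^-}(1-r^2h\rho^{-3})\,dA .$$

For D, the sets F⁻ are twelve full discs at height 1. For the rhombic dodecahedron, they are congruent discs with segments removed. On those segments ρ³ ≥ (2/√3)³ > m² ≥ r², so the integrand is positive there. The truncated rhombic dodecahedron therefore has strictly smaller surface area.
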